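\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{Incentive-Compatible Diffusion Auctions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion auction asks each buyer to bid and to pass the news of the sale to her neighbors in a social network. It is incentive-compatible (IC) if bidding truthfully and informing every neighbor is a dominant strategy. Li, Hao and Zhao characterized the IC diffusion auctions by four properties. They proved necessity with one lemma for each property, and sufficiency by going through four kinds of deviation. We give a shorter proof, based on the taxation principle. A single formula defines the winning and the losing payment. Two of the properties hold by construction, and the other two are read off from one inequality. The converse is a two-step chain. The proof is self-contained and needs no separate treatment of ties or of buyers who always win or never win. The results on individual rationality and optimal payments follow in a few lines.
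\end{abstract}

\section{Introduction}
A bidder in an ordinary auction has good reason to keep quiet about it, since everyone she tells is a possible rival. A seller who knows only a few buyers may therefore never meet the person who values her item most, and both revenue and welfare suffer.

\emph{Diffusion auctions} are designed so that a buyer never loses by spreading the news. The model and the information diffusion mechanism appeared in \cite{LHZZ17}, and a larger family of mechanisms in \cite{LHZY19}. Li, Hao and Zhao \cite[Theorem 2]{LHZ20} then described all incentive-compatible (IC) diffusion auctions. The allocation must be monotonic in the bid. The payments for winning and for losing must be independent of the bid, must differ by the critical bid, and must not rise when more neighbors are informed. This theorem is restated in the survey \cite{GH21} and underlies the theory of monotone allocations in \cite{GHLXK25}.

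We know of two earlier routes to such a characterization. The proof in \cite{LHZ20} obtains the four properties from four arguments by contradiction. For the converse it considers a winner or a loser who deviates to win or to lose. Bhattacharya et al.\ \cite{BDDN22} allow randomized auctions, and use convexity, subgradients and an integral payment formula to reach conditions of a different form. Both routes first determine the payments for each fixed set of informed neighbors, and then compare different sets. In this paper we \emph{define} the two payments as infima over all the reports open to the buyer. Bid-independence and the comparison between sets then need no argument, and \emph{one application} of the IC inequality gives everything else.

The ideas behind the proof are classical. Monotonic allocations and critical bids go back to \cite{Myerson81}; see also \cite{AT01}. The view of a truthful mechanism as a menu of prices, from which each agent gets her favorite option, is the taxation principle \cite{Hammond79,Rochet85}. The closest precedent for our argument is the use of monotonic, value-independent prices to characterize truthful online auctions with restricted misreports \cite{HKMP05}. The resemblance between online and diffusion auctions was already noted in \cite{LHZ20}. We also borrow a standard normalization of menus from combinatorial auctions, in which a bundle is priced at the cheapest offer containing it. Our contribution is only to show that these ideas reduce the theorem of \cite{LHZ20}, boundary cases included, to a few lines. No earlier result is used in the proofs.

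Section 2 recalls the model. Section 3 proves the characterization. Section 4 deduces the optimal payments for monotonic allocations.

\section{Preliminaries}
We work in the model of \cite{LHZ20}. A seller with one indivisible item is a node of a digraph whose other nodes are buyers. The \emph{type} of buyer $i$ is $(v_i,r_i)$, where $v_i\in\mathbb{R}_{\geq0}$ is her valuation and $r_i$ is her set of neighbors. She may report any pair $(b,r')$ with $b\geq0$ and $r'\subseteq r_i$, which means that she bids $b$ and informs the neighbors in $r'$. Every such pair is itself a possible type. A buyer takes part only if a chain of invitations leads to her from the seller. Otherwise her report is $nil$, and she neither wins nor pays.

\begin{defn}
A diffusion auction $(\pi,x)$ assigns to each profile of reports an allocation $\pi_i\in\{0,1\}$ and a payment $x_i\in\mathbb{R}$ for every buyer $i$, with at most one winner. The utility of $i$ is $\pi_iv_i-x_i$, and the seller's revenue is $\sum_i x_i$.
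\end{defn}

Fix a buyer $i$ and the reports ${\bf t}_{-i}$ that the others make if they are informed. Whether $i$ is informed does not depend on her own report, and we consider only those ${\bf t}_{-i}$ for which she is. Write $\pi(b,r)$ and $x(b,r)$ for her allocation and payment when she reports $(b,r)$ and all buyers left uninformed are set to $nil$. This notation thus includes her influence on who takes part. \emph{Every condition below is required for all $i$ and all such ${\bf t}_{-i}$.}

\begin{defn}
A diffusion auction is incentive-compatible (IC) if, for every type $(v,r)$, every $b\geq0$ and every $r'\subseteq r$,
\begin{equation}\label{ic}
\pi(v,r)\,v-x(v,r)\ \geq\ \pi(b,r')\,v-x(b,r').
\end{equation}
It is individually rational (IR) if $\pi(v,r)\,v-x(v,r)\geq0$ for all $(v,r)$.
\end{defn}

\section{Incentive-Compatible Diffusion Auctions}
The characterization is stated in terms of two notions from \cite{LHZ20}. Throughout, $\inf\emptyset=\infty$.

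\begin{defn}[Critical Bid]
The critical bid for the set $r$ is $v^*(r)=\inf\{b\geq0:\pi(b,r)=1\}$.
\end{defn}

\begin{defn}[Decoupled Payments]
Decoupled payments for $x$ are functions $\tilde{x}(b,r)\in\mathbb{R}\cup\{\infty\}$ and $\overline{x}(b,r)\in\mathbb{R}$ such that $x=\tilde{x}$ on winning reports and $x=\overline{x}$ on losing reports.
\end{defn}

In \cite{LHZ20} the critical bid is written as a minimum. The infimum, also used in \cite{GHLXK25}, agrees with the minimum when that exists and allows a buyer to lose a tie. The value $\tilde{x}=\infty$ is never charged. It is needed for P3 below to make sense when $v^*(r)=\infty$.

We start by rewording what a critical bid is. Think of $p_1$ as the price of winning and $p_0$ as the price of losing.

\begin{lemma}\label{threshold}
Fix $r$, a real number $p_0$, and $p_1\in[p_0,\infty]$. Then $\pi(\cdot,r)$ is nondecreasing with $v^*(r)=p_1-p_0$ if and only if
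\begin{equation}\label{choice}
av-p_a\ \geq\ kv-p_k\qquad\text{for all $v\geq0$ and $k\in\{0,1\}$, where $a=\pi(v,r)$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $c=p_1-p_0\in[0,\infty]$. Condition \eqref{choice} says that winning bids are at least $c$ and losing bids are at most $c$. Equivalently, the set of winning bids is $[c,\infty)$ or $(c,\infty)$, both being empty if $c=\infty$. These are exactly the upward closed subsets of $\mathbb{R}_{\geq0}$ with infimum $c$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 2]{LHZ20}}]\label{main}
A diffusion auction $(\pi,x)$ is IC if and only if it has decoupled payments for which the following hold.
\begin{itemize}
\item[P1.] Value-monotonicity: $\pi(b,r)$ is nondecreasing in $b$.
\item[P2.] Bid-independence: $\tilde{x}(b,r)=\tilde{x}(r)$ and $\overline{x}(b,r)=\overline{x}(r)$ do not depend on $b$.
\item[P3.] $\tilde{x}(r)-\overline{x}(r)=v^*(r)$.
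\item[P4.] Diffusion-monotonicity: $\tilde{x}(r)\leq\tilde{x}(r')$ and $\overline{x}(r)\leq\overline{x}(r')$ whenever $r'\subseteq r$.
\end{itemize}
\end{theorem}
\begin{proof}
We write $p_1$ for $\tilde{x}$ and $p_0$ for $\overline{x}$.

\emph{Necessity.} Suppose that the auction is IC. For $k\in\{0,1\}$, define the price of \emph{at least} $k$ items by
\begin{equation}\label{price}
p_k(r)=\inf\{x(b,r'):\ b\geq0,\ r'\subseteq r,\ \pi(b,r')\geq k\}.
\end{equation}
This depends on no bid, and the set grows when $r$ grows or $k$ falls. So P2 and P4 hold, and $p_0\leq p_1$. Also $p_0(r)\leq x(0,r)<\infty$.

Take any type $(v,r)$ and let $a=\pi(v,r)$. By \eqref{ic} and $v\geq0$, every report $(b,r')$ admitted in \eqref{price} satisfies $av-x(v,r)\geq kv-x(b,r')$. Hence $p_k(r)>-\infty$ and
\begin{equation}\label{key}
av-x(v,r)\ \geq\ kv-p_k(r)\qquad(k=0,1).
\end{equation}
For $k=a$ this says $x(v,r)\leq p_a(r)$, and equality holds because $(v,r)$ is itself admitted in the definition of $p_a(r)$. Thus $p_1$ and $p_0$ are decoupled payments for $x$. With $x(v,r)=p_a(r)$, inequality \eqref{key} is \eqref{choice}, so Lemma \ref{threshold} gives P1 and P3.

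\emph{Sufficiency.} Suppose that P1--P4 hold, and note that $p_0\leq p_1$ by P3. Let a buyer of type $(v,r)$ report $(b,r')$ with $r'\subseteq r$, and put $a=\pi(v,r)$ and $k=\pi(b,r')$. By Lemma \ref{threshold} and then P4,
\[
av-p_a(r)\ \geq\ kv-p_k(r)\ \geq\ kv-p_k(r').
\]
The two ends are the two sides of \eqref{ic}.
\end{proof}

The words ``has decoupled payments'' hide no choice, since at most one pair satisfies P2 and P3. If the buyer can both win and lose with the set $r$, then P2 forces $\tilde{x}(r)$ and $\overline{x}(r)$ to be the amounts she actually pays, as in \cite{LHZ20}. If only one outcome can occur, then P2 fixes the payment for that outcome and P3 fixes the other: $\overline{x}(r)=\tilde{x}(r)$ if she always wins, and $\tilde{x}(r)=\infty$ if she never wins. Formula \eqref{price} produces these values automatically, which is the reason for writing $\pi\geq k$ rather than $\pi=k$. Note also that $p_k(r)$ depends only on the reports of buyers who are reached when $i$ informs $r$.

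The criterion for individual rationality comes from the same inequality.

\begin{theorem}[{\cite[Theorem 3]{LHZ20}}]\label{ir}
An IC diffusion auction is IR if and only if the decoupled payments of Theorem \ref{main} satisfy P5: $\overline{x}(\emptyset)\leq0$.
\end{theorem}
\begin{proof}
By \eqref{choice}, the truthful utility of type $(v,r)$ is $\max\{v-p_1(r),-p_0(r)\}$. This is nondecreasing in $v$ and, by P4, in $r$. Its least value is therefore taken at $(0,\emptyset)$, and equals $-p_0(\emptyset)$ because $p_0\leq p_1$.
\end{proof}

\section{Monotonic Allocation and Optimal Payment}
For completeness we also derive the optimal payments of \cite{LHZ20}. The comparison with the empty set used here is the one in that paper.

\begin{defn}
An allocation policy is monotonic if $\pi(b,r')\geq\pi(v,r)$ whenever $b\geq v$ and $r'\subseteq r$.
\end{defn}

In \cite{LHZ20} a buyer's critical bids are taken to be finite for all sets $r$ or infinite for all sets $r$. Section 3 did not need this convention, but we state it as a hypothesis below. A monotonic allocation that violates it admits no IC payments. Indeed, monotonicity gives $v^*(\emptyset)\leq v^*(r)$, while P3 and P4 show that $v^*(r)$ is finite whenever $v^*(\emptyset)$ is.

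\begin{theorem}[{\cite[Proposition 2 and Theorem 4]{LHZ20}}]
Let $\pi$ be monotonic, and suppose that for each $i$ and ${\bf t}_{-i}$ the critical bids are all finite or all infinite. Put
\[
x^*(v,r)=v^*(\emptyset)-\bigl(1-\pi(v,r)\bigr)v^*(r)
\]
in the first case and $x^*=0$ in the second. Then $(\pi,x^*)$ is IC and IR, and every IC and IR auction $(\pi,x)$ has $x\leq x^*$. In particular, $x^*$ maximizes the revenue at every profile.
\end{theorem}
\begin{proof}
For a buyer who can never win, zero payments are IC and IR, and IR forbids a positive payment. Now let the critical bids be finite. Monotonicity gives P1 and makes $v^*$ nondecreasing in $r$. So the decoupled payments $v^*(\emptyset)$ and $v^*(\emptyset)-v^*(r)$ of $x^*$ satisfy P2--P5, and $(\pi,x^*)$ is IC and IR. For any IC and IR auction $(\pi,x)$, properties P4, P3 and P5 give
\[
\tilde{x}(r)\leq\tilde{x}(\emptyset)=\overline{x}(\emptyset)+v^*(\emptyset)\leq v^*(\emptyset).
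\]
Subtracting $v^*(r)$ gives $\overline{x}(r)\leq v^*(\emptyset)-v^*(r)$. Hence $x\leq x^*$.
\end{proof}

\section{Conclusions}
We have given a short proof of Li, Hao and Zhao's characterization of IC diffusion auctions. Once the payments are defined by \eqref{price}, P2 and P4 are properties of an infimum, and P1 and P3 say that the buyer receives the better of two priced options.

The proof of Theorem \ref{main} never uses that there is only one winner, so it applies unchanged to several identical items and unit-demand buyers. It uses only that set inclusion is reflexive and transitive. It therefore also covers any win-or-lose setting in which a second type component, irrelevant to the valuation, can be misreported only downward in a preorder. An extension of this kind was suggested at the end of \cite{LHZ20}.

\end{document}
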